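\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vol}{\operatorname{vol}}

\title[A short proof of domain monotonicity]{A short proof of Funano's
domain monotonicity for Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Funano showed that the Neumann eigenvalues of convex domains in
$\mathbb{R}^n$ are monotone under inclusion up to a factor $Cn^2$. We
give a short proof, with the factor $(n+1)(n+2)$, from the minimax
principle and the Brunn--Minkowski inequality alone. It needs no
concentration inequalities, no Bessel functions and no
Payne--Weinberger inequality.
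\end{abstract}

\maketitle

\section{Introduction}

For a bounded convex domain $\Omega\subseteq\mathbb{R}^n$ write
$0=\lambda_0^N(\Omega)<\lambda_1^N(\Omega)\leq\lambda_2^N(\Omega)\leq\cdots$
for the eigenvalues of the Neumann Laplacian, repeated according to
multiplicity. This note gives a short proof of the following theorem.

\begin{thm}\label{main}
If $\Omega\subseteq\Omega'$ are bounded convex domains in
$\mathbb{R}^n$, then for every $k$
\begin{equation*}
\lambda_k^N(\Omega')\leq (n+1)(n+2)\,\lambda_k^N(\Omega).
\end{equation*}
\end{thm}

In particular $\lambda_k^N(\Omega')\leq Cn^2\lambda_k^N(\Omega)$ with
$C=6$. This inequality is due to Funano \cite[Theorem 1.1]{F2}, who
proved it with $C=92^2$ for piecewise smooth boundaries. The order
$n^2$ cannot be lowered.

\begin{ex}
Let $n\geq2$, let $\Omega'$ be a thin double cone, and let $\Omega$
approximate the segment between its vertices. Freitas and Kennedy
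\cite{FK} showed that $\lambda_1^N(\Omega')/\lambda_1^N(\Omega)$ then
approaches $4j^2/\pi^2\sim n^2/\pi^2$, where $j$ is the first positive
zero of the Bessel function $J_{n/2-1}$, and that this is the optimal
factor for $k=1$.
\end{ex}

A weaker inequality with the factor $C(n\log k)^2$ appeared in
\cite{F1}. The proof in \cite{F2} has two halves. In the first,
separated points give an upper bound for $\lambda_k^N$, through mixed
eigenvalue problems, boundary concentration inequalities and volume
comparison. In the second, a covering by balls gives a lower bound,
through a Voronoi partition, Buser's partition inequality
\cite[8.2.1]{Bu} and the Payne--Weinberger inequality \cite{PW}.

The simplest earlier proof that we know is Filonov's, reported in
\cite[Section 3]{FK}. It replaces the first half by
\cite[Theorem 3.2]{Fi}, which uses Bessel functions as test functions.
It needs an integral inequality for these functions and the bound
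$j=O(n)$, and it keeps the Payne--Weinberger inequality. The latter is
the deepest input. Its usual proof cuts the domain into thin convex
pieces, applies the Brunn--Minkowski inequality to their sections, and
then solves a weighted one-dimensional eigenvalue problem (see
\cite{Be}). Filonov's factor $16j^2/\pi^2\sim4n^2/\pi^2$ is smaller
than ours; our aim is a simpler argument, not a better constant.

We keep Funano's division into two halves, and his Voronoi partition,
and we replace the analysis in both halves. The upper bound comes from
a tent function and a homothety. The lower bound comes from applying
the Brunn--Minkowski inequality to one explicit convex body for each
cell, with no further cutting and no one-dimensional problem. No
differential equation is used. In Section \ref{volume} the tent
function also gives Funano's upper bound in terms of volume.

\section{Preliminaries}

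We use two textbook facts. The first is the minimax principle
\begin{equation}\label{minimax}
\lambda_k^N(\Omega)=\inf_{E}\ \max_{f\in E\setminus\{0\}}
\frac{\int_\Omega|\nabla f|^2}{\int_\Omega f^2},
\end{equation}
where $E$ runs over the $(k+1)$-dimensional subspaces of $H^1(\Omega)$.
A bounded convex domain has Lipschitz boundary, so the restrictions of
functions in $C^\infty(\mathbb{R}^n)$, which we call \emph{smooth}, are
dense in $H^1(\Omega)$. Hence the infimum is unchanged if $E$ is
required to consist of smooth functions.

The second is the Brunn--Minkowski inequality, in the form that
concerns parallel sections of a convex set.

\begin{prop}[{Brunn; see \cite{G}}]\label{brunn}
Let $L\subseteq\mathbb{R}^m\times\mathbb{R}$ be compact and convex, and
let $v(t)$ be the $m$-dimensional volume of the section
$\{z\mid(z,t)\in L\}$. Then $v^{1/m}$ is concave on the interval where
the section is nonempty.
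\end{prop}

We write $B(x,r)$ for the open ball, and call a set
\emph{$r$-separated} if its points are at mutual distance at least $r$.
Suppose that $x_1,\dots,x_l$ are distinct and that the balls $B(x_i,r)$
cover $\overline{\Omega}$. The \emph{Voronoi cells}
\begin{equation*}
K_i:=\{x\in\overline{\Omega}\mid |x-x_i|\leq|x-x_p|\text{ for all }p\}
\end{equation*}
are cut out of $\overline{\Omega}$ by closed half-spaces, so they are
compact and convex. They cover $\overline{\Omega}$, any two of them
meet in a null set, and $K_i\subseteq B(x_i,r)$.

\section{Proof of Theorem \ref{main}}

Each half of the argument is one lemma. In both, $\Omega$ is an
arbitrary bounded convex domain in $\mathbb{R}^n$.

\begin{lem}\label{packing}
If $\overline{\Omega}$ contains an $r$-separated set of $k+1$ points,
then $\lambda_k^N(\Omega)\leq(n+1)(n+2)\cdot 2/r^2$.
\end{lem}

\begin{proof}
Call the points $x_0,\dots,x_k$. The sets $A_i:=\Omega\cap B(x_i,r/2)$
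are nonempty, open and pairwise disjoint. The function
$u_i(x):=\max\{1-2|x-x_i|/r,\,0\}$ on $\Omega$ vanishes outside $A_i$,
and $\int_\Omega|\nabla u_i|^2=4r^{-2}\vol A_i$. For $0<s<1$ the
homothetic copy $sx_i+(1-s)A_i$ lies in $\Omega$ by convexity, and
$u_i>s$ on it. Thus
\begin{equation}\label{homothety}
\vol\{u_i>s\}\geq(1-s)^n\vol A_i,
\end{equation}
and therefore
\begin{equation*}
\int_\Omega u_i^2=\int_0^1 2s\vol\{u_i>s\}\,ds
\geq\frac{2\vol A_i}{(n+1)(n+2)}.
\end{equation*}
So each $u_i$ has Rayleigh quotient at most $2(n+1)(n+2)/r^2$. As the
$A_i$ are disjoint, the same bound holds on the span of
$u_0,\dots,u_k$, and \eqref{minimax} gives the claim.
\end{proof}

\begin{lem}\label{covering}
If $\overline{\Omega}$ is covered by at most $k$ open balls of radius
$r$, then $\lambda_k^N(\Omega)\geq2/r^2$.
\end{lem}

\begin{proof}
Let $x_i$ be the centers and $K_i$ their Voronoi cells. The function
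$h_i(x):=r^2-|x-x_i|^2$ satisfies $0<h_i\leq r^2$ on $K_i$. Every
$(k+1)$-dimensional space of smooth functions contains some $f\neq0$
with $\int_{K_i}h_if=0$ for all $i$. We show that
\begin{equation}\label{cell}
2\int_{K_i}f^2\leq\int_{K_i}h_i|\nabla f|^2.
\end{equation}
Summing over $i$ then gives
$2\int_\Omega f^2\leq r^2\int_\Omega|\nabla f|^2$, and the lemma
follows from \eqref{minimax}.

Fix a cell of positive volume and drop the index $i$. For
$\varepsilon>0$ put
\begin{equation*}
g:=|\nabla f|^2+\varepsilon,\qquad H(x,t):=h(x)+2tf(x)-t^2g(x).
\end{equation*}
The Hessian of $H$ at $(x,0)$ is the negative definite form
\begin{equation*}
(\xi,\tau)\longmapsto
-2|\xi-\tau\nabla f(x)|^2-2\varepsilon\tau^2 .
\end{equation*}
Since $K$ is compact, $H$ is concave and positive on
$K\times[-\delta,\delta]$ for some $\delta>0$. Hence
\begin{equation*}
L:=\{(x,a,b,t)\mid x\in K,\ |t|\leq\delta,\ a,b\in[0,H(x,t)]\}
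\end{equation*}
is a compact convex subset of $\mathbb{R}^{n+2}\times\mathbb{R}$.
Because $\int_Khf=0$, its section at height $t$ has volume
\begin{equation*}
v(t)=\int_KH(x,t)^2\,dx=\int_Kh^2+2t^2\int_K(2f^2-hg)+O(t^3).
\end{equation*}
By Proposition \ref{brunn} the function $v^{1/(n+2)}$ is concave, so
its critical point $t=0$ is a maximum. Thus $\int_K(2f^2-hg)\leq0$, and
letting $\varepsilon\to0$ gives \eqref{cell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $r>0$ with $2/r^2>\lambda_k^N(\Omega)$, and let $S$ be a maximal
$r$-separated subset of $\overline{\Omega}$. The balls $B(x,r)$,
$x\in S$, cover $\overline{\Omega}$, so $S$ has at least $k+1$ points
by Lemma \ref{covering}. Since $S\subseteq\overline{\Omega'}$, Lemma
\ref{packing} gives $\lambda_k^N(\Omega')\leq(n+1)(n+2)\cdot2/r^2$. Now
let $2/r^2$ decrease to $\lambda_k^N(\Omega)$.
\end{proof}

\begin{rem}
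The devices in the two lemmas have a history. Up to constants, Lemma
\ref{packing} is \cite[Lemma 3.1]{F2} and \cite[Theorem 3.2]{Fi}. Radial
test functions on disjoint balls go back at least to Cheng \cite{Ch},
and estimating cut-offs of the distance by volume growth is standard.
Imposing one linear condition on each cell is the argument behind
Buser's inequality.

Inequality \eqref{cell} is a special case of Nguyen's dimensional
Brascamp--Lieb inequality \cite[Theorem 2]{N}, with the weight $h^2$.
The quadratic perturbation $H$ is adapted from the introduction of
\cite{N}, which builds on \cite{BL,CK}. Other routes to bounds of
Payne--Weinberger type can be found in \cite{BJ,BS}. The exponent $2$ is
what keeps our argument short: it makes $\int_KH^2$ the volume of a
section and leaves $\int_Kf^2$ unweighted. The weight that remains in
the condition $\int_Khf=0$ is harmless, since only the number of
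conditions matters.
\end{rem}

\begin{rem}
The Payne--Weinberger inequality would give Lemma \ref{covering} with
$\pi^2/4$ in place of $2$. Our proof gives this too, with a different
$h$. Put $\kappa:=\pi/(2r)$ and
\begin{equation*}
h(x):=\cos(\kappa|x-x_i|),\qquad
g:=\frac{2|\nabla f|^2}{\kappa^2h}+\varepsilon .
\end{equation*}
Since $\tan s\geq s$ on $[0,\pi/2)$, the Hessian of $h$ is at most
$-\kappa^2h\,\mathrm{Id}$ on $B(x_i,r)$. So the Hessian of $H$ at $t=0$
is again negative definite, and $2\int_Kf^2\leq\int_Khg$ yields
$\kappa^2\int_Kf^2\leq\int_K|\nabla f|^2$. The factor in Theorem
\ref{main} becomes $8(n+1)(n+2)/\pi^2$.
\end{rem}

\section{An upper bound in terms of volume}\label{volume}

Lemma \ref{packing} also gives the application in
\cite[Section 4]{F2}. A domain in a Riemannian manifold is called
\emph{convex} if it contains all minimizing geodesics between its
points. Let $\omega_n$ be the volume of the unit ball in
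$\mathbb{R}^n$.

\begin{thm}\label{volthm}
A bounded convex domain $\Omega$ with piecewise smooth boundary in a
complete $n$-manifold of nonnegative Ricci curvature satisfies
\begin{equation*}
\lambda_k^N(\Omega)\leq
2(n+1)(n+2)\Big(\frac{k\,\omega_n}{\vol\Omega}\Big)^{2/n}
\qquad(k\geq1).
\end{equation*}
\end{thm}

\begin{proof}
For $x\in\Omega$, the Bishop--Gromov inequality for star-shaped sets
(see \cite[Section 4]{CGT}) says that
$\rho^{-n}\vol(\Omega\cap B(x,\rho))$ is nonincreasing in $\rho$ and at
most $\omega_n$. Monotonicity gives \eqref{homothety} for the Riemannian
distance, so Lemma \ref{packing} holds for points of $\Omega$. If
$k\omega_nr^n<\vol\Omega$, then $k$ balls of radius $r$ centered in
$\Omega$ cannot cover $\Omega$, so a maximal $r$-separated subset of
$\Omega$ has at least $k+1$ points. Apply the lemma and let
$k\omega_nr^n$ increase to $\vol\Omega$.
\end{proof}

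Since $\omega_n^{2/n}\leq2\pi e/n$, it follows that
$\lambda_k^N(\Omega)\leq C\,(k/(\omega_n\vol\Omega))^{2/n}$ with
$C=12(2\pi e)^2$, which is \cite[Theorem 4.1]{F2}. Bounds of this order
were proved earlier by Li and Yau \cite{LY} for closed manifolds of
nonnegative Ricci curvature, and by Kr\"oger \cite{Kr}, with a better
constant and without convexity, for Euclidean domains.

\begin{thebibliography}{CGT}

\bibitem[Be]{Be} M.~Bebendorf, \emph{A note on the Poincar\'e inequality
for convex domains}, Z. Anal. Anwendungen \textbf{22} (2003), 751--756.

\bibitem[BL]{BL} S.~G.~Bobkov and M.~Ledoux, \emph{From Brunn--Minkowski
to Brascamp--Lieb and to logarithmic Sobolev inequalities}, Geom. Funct.
Anal. \textbf{10} (2000), 1028--1052.

\bibitem[BJ]{BJ} M.~Bonnefont and A.~Joulin, \emph{A note on the
spectral gap for log-concave probability measures on convex bodies},
arXiv:2302.05207.

\bibitem[BS]{BS} L.~Brasco and F.~Santambrogio, \emph{A note on some
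Poincar\'e inequalities on convex sets by Optimal Transport methods},
arXiv:1601.00281.

\bibitem[Bu]{Bu} P.~Buser, \emph{Geometry and spectra of compact Riemann
surfaces}, Birkh\"auser, Boston, 1992.

\bibitem[CGT]{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite
propagation speed, kernel estimates for functions of the Laplace
operator, and the geometry of complete Riemannian manifolds}, J.
Differential Geom. \textbf{17} (1982), 15--53.

\bibitem[Ch]{Ch} S.~Y.~Cheng, \emph{Eigenvalue comparison theorems and
its geometric applications}, Math. Z. \textbf{143} (1975), 289--297.

\bibitem[CK]{CK} D.~Cordero-Erausquin and B.~Klartag,
\emph{Interpolations, convexity and geometric inequalities}, Geometric
aspects of functional analysis, Lecture Notes in Math. \textbf{2050},
Springer, 2012, 151--168.

\bibitem[Fi]{Fi} N.~Filonov, \emph{On the P\'olya conjecture for the
Neumann problem in planar convex domains}, arXiv:2309.01432.

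\bibitem[FK]{FK} P.~Freitas and J.~B.~Kennedy, \emph{On domain
monotonicity of Neumann eigenvalues of convex domains},
arXiv:2307.06593.

\bibitem[F1]{F1} K.~Funano, \emph{Applications of the `ham sandwich
theorem' to eigenvalues of the Laplacian}, arXiv:1609.05549.

\bibitem[F2]{F2} K.~Funano, \emph{A note on domain monotonicity for the
Neumann eigenvalues of the Laplacian}, arXiv:2202.03598.

\bibitem[G]{G} R.~J.~Gardner, \emph{The Brunn--Minkowski inequality},
Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

\bibitem[Kr]{Kr} P.~Kr\"oger, \emph{Upper bounds for the Neumann
eigenvalues on a bounded domain in Euclidean space}, J. Funct. Anal.
\textbf{106} (1992), 353--357.

\bibitem[LY]{LY} P.~Li and S.-T.~Yau, \emph{Estimates of eigenvalues of
a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36},
Amer. Math. Soc., 1980, 205--239.

\bibitem[N]{N} V.~H.~Nguyen, \emph{Dimensional variance inequalities of
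Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's
theorem}, arXiv:1302.4589.

\bibitem[PW]{PW} L.~E.~Payne and H.~F.~Weinberger, \emph{An optimal
Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal.
\textbf{5} (1960), 286--292.

\end{thebibliography}

\end{document}
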